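\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Zp}{\bbZ_{(p)}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Tame symplectic groups]{Tame symplectic groups of automorphisms of K3 surfaces and lifting to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

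\begin{abstract}
We give a short proof of the theorem of Dolgachev and Keum that a finite group $G$ of symplectic automorphisms of a K3 surface $X$ in characteristic $p$, of order prime to $p$, belongs to Mukai's list unless both $X$ and the minimal resolution of $X/G$ are supersingular with Artin invariant 1. We show that outside this case the action itself lifts to characteristic zero. More precisely, it lifts if and only if $H^1(X,\Omega^1_X)^G\ne 0$. The argument is the same for every $p$, including $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

S. Mukai \cite{Mu} proved that a finite group acting faithfully and symplectically on a complex K3 surface is isomorphic to a subgroup of the Mathieu group $M_{23}$ with at least 5 orbits on the 24 points. He also proved that each such subgroup embeds in one of the eleven groups
\begin{equation}\label{list}
L_2(7),\ \mathfrak A_6,\ \mathfrak S_5,\ M_{20},\ F_{384},\ \mathfrak A_{4,4},\ T_{192},\ H_{192},\ N_{72},\ M_9,\ T_{48}.
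\end{equation}
In characteristic $p>0$, call a finite group \emph{tame} if its order is prime to $p$. The main theorem of I. Dolgachev and J. Keum \cite[Theorem 4.7]{DK} extends Mukai's result to a tame symplectic group $G\subset\Aut(X)$, provided that $X$ or the minimal resolution of $X/G$ is not supersingular with Artin invariant 1. Here supersingular means of Picard number 22.

Their proof finds five invariants in the $l$-adic cohomology of $X$ by a case analysis, which involves Brauer groups, formal Brauer groups and crystalline cohomology. It then goes back through Mukai's group theory with $\bbQ_l$ in place of $\bbQ$. For odd $p$, B. Wang and Z. Zheng \cite{WZ} gave another proof of the embedding in $M_{23}$. They treat supersingular surfaces and surfaces of finite height separately, embed the coinvariant lattice in the Leech lattice, and consult the table of its 290 fixed-point sublattices \cite{HM}. The classification of all tame groups by H. Ohashi and M. Sch\"utt \cite{OS} also uses this table, and relies on \cite{DK} for finite height.

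In this paper we lift the action to characteristic zero, so that only the statement of Mukai's theorem is needed. The argument is governed by the number
$$d(G)=\dim_k H^1(X,\Omega^1_X)^G.$$
In Section 2 we show that the action lifts if $d(G)>0$. In Section 3 the Lefschetz formula shows that $d(G)>0$ whenever $G$ is cyclic. If $d(G)=0$, we can therefore still lift the elements of $G$ one at a time. In Section 4 we see that these lifts supply so many divisor classes that $X$ must be supersingular with Artin invariant 1. The same conclusion for the quotient comes from its exceptional curves.

We make no division into cases by height or characteristic, and use no classification of groups or lattices beyond Mukai's theorem. Nor do we need the general Tate conjecture for K3 surfaces. The only facts we quote about supersingular surfaces are results of Artin, which are used in \cite{DK} as well. The other results of \cite{DK}, namely the bound $p\le 11$ for wild automorphisms and the list of exceptional groups, are neither used nor reproved here.

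The closest earlier work on lifting is that of J. Jang \cite{Ja}. For odd $p$, he lifts a single tame symplectic automorphism to the Witt vectors when $X$ has finite height or is supersingular with Artin invariant at least 2; see also \cite{LM} for finite height. Our Theorem \ref{lift} allows any tame symplectic group, any $p$ and any K3 surface, at the price of ramification. Its proof is an equivariant form of Deligne's lifting argument \cite{De}, with a second-order computation of the kind used by Ogus \cite[\S 2]{Og}. Lifting tame actions by averaging is a standard device; see \cite[\S 5]{Se}. The fixed-point computation in Section 3 follows Mukai's over $\bbC$, and the treatment of the quotient in Section 4 follows \cite[\S 4]{DK}.

\section{Lifting to characteristic zero}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $W$ is its ring of Witt vectors, and $X$ is a K3 surface over $k$. The group $G\subset\Aut(X)$ is finite, tame and \emph{symplectic}, that is, it acts trivially on $H^0(X,\Omega_X^2)$. We fix a prime $l\ne p$, ignore Tate twists, and put
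$$N=\Pic(X),\qquad V=H^2_{\et}(X,\bbQ_l).$$
We say that $(X,G)$ \emph{lifts} if $X$ with its $G$-action is the closed fibre of a smooth projective scheme with a $G$-action over a discrete valuation ring which is a finite extension of $W$.

\begin{theorem}\label{lift}
If $d(G)>0$, then $(X,G)$ lifts.
\end{theorem}

We use the following standard facts, valid for all $p$; see \cite[\S\S 1--2]{De} and \cite[\S\S 1--2]{Og}. The vanishing in (D1) is due to Rudakov and Shafarevich \cite{RS1}.

\begin{itemize}
\item[(D1)] The cohomology of $T_X\cong\Omega_X^1$ has dimensions $0,20,0$. The deformation functor $D$ of $X$ on Artinian local $W$-algebras with residue field $k$ is pro-represented by $W[[t_1,\ldots,t_{20}]]$. Its tangent space is $H^1(X,T_X)$.

\item[(D2)] The locus in the base of a formal deformation of $X$ over which a given $L\in N$ extends is a closed formal subscheme defined by one equation.

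\item[(D3)] The Chern class map $c_1:N\to H^2_{\DR}(X)$ has kernel $pN$.

\item[(D4)] Let $\calX$ be a formal deformation of $X$ over $B=k[[t_1,\ldots,t_d]]$. Then $H=H^2_{\DR}(\calX/B)$ and the graded pieces of its Hodge filtration $F^2\subset F^1\subset H$ are free and commute with base change. The cup product $\pair{\ }{\ }$ is perfect, $F^1=(F^2)^\perp$, and the induced pairing on $F^1/F^2$ is Serre duality on $H^1(\Omega^1_{\calX/B})$. The Gauss--Manin connection $\nabla$ respects the cup product. The Chern class of a line bundle on $\calX$ is horizontal and lies in $F^1$. Finally, let $\omega$ generate $F^2$ and put $\nabla_i=\nabla_{\partial/\partial t_i}$. Then $\nabla_i\omega\in F^1$, and its class modulo $F^2$ is, up to sign, the contraction of $\omega$ with the Kodaira--Spencer class of $\partial/\partial t_i$.
\end{itemize}

Contraction with an invariant 2-form identifies $H^1(X,T_X)^G$ with $H^1(X,\Omega^1_X)^G$. So both spaces have dimension $d=d(G)$.

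\begin{lemma}\label{smooth}
The functor of deformations of $X$ together with its $G$-action is pro-represented by $A=W[[t_1,\ldots,t_d]]$. Its tangent space is $H^1(X,T_X)^G$.
\end{lemma}

\begin{proof}
The group $G$ acts on $D$ by changing the identification of the closed fibre with $X$. A deformation is fixed exactly when every $g\in G$ extends to it. The extensions are unique because $H^0(X,T_X)=0$, so they form an action of $G$. Our functor is thus the closed subfunctor $D^G$ of $D$, and its tangent space is $H^1(X,T_X)^G$.

It remains to see that $D^G$ is formally smooth. Let $C'\to C$ be a small extension with kernel $I$. The lifts to $D(C')$ of a point of $D^G(C)$ form a non-empty affine space under the $k$-vector space $H^1(X,T_X)\otimes I$, and $G$ acts on this space by affine maps. Since $\#G$ is invertible in $k$, an orbit has a barycentre, which is a fixed lift.
\end{proof}

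\begin{lemma}\label{period}
Assume $d>0$, and let $L\in N^G$ be a class not divisible by $p$. Then $L$ does not extend to the universal equivariant family over $A/pA=k[[t_1,\ldots,t_d]]$.
\end{lemma}

\begin{proof}
Suppose that it extends, and let $c\in H$ be the Chern class of the extension, in the notation of (D4). We have $\pair{c}{\omega}=0$ and $\nabla c=0$. Differentiating twice, we get
\begin{equation}\label{orth}
\pair{c}{\nabla_j\omega}=0,\qquad \pair{c}{\nabla_i\nabla_j\omega}=0 .
\end{equation}
Differentiating $\pair{\omega}{\nabla_j\omega}=0$, we get
\begin{equation}\label{second}
\pair{\omega}{\nabla_i\nabla_j\omega}=-\pair{\nabla_i\omega}{\nabla_j\omega}.
\end{equation}

Now set $t=0$. By Lemma \ref{smooth} and (D4), the classes $v_j$ of $(\nabla_j\omega)(0)$ in $H^1(X,\Omega^1_X)$ form a basis of $H^1(X,\Omega^1_X)^G$. The Serre pairing is non-degenerate on this subspace, because $G$ is tame. The class of $c(0)=c_1(L)$ in $H^1(X,\Omega^1_X)$ is invariant, and it is orthogonal to all $v_j$ by \eqref{orth}. Hence it is zero, and
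$$c(0)=a\,\omega(0)\quad\text{for some } a\in k.$$
Now \eqref{orth} and \eqref{second} give $a\pair{v_i}{v_j}=0$ for all $i,j$. Since $d>0$, some $\pair{v_i}{v_j}$ is non-zero. Thus $c_1(L)=0$, contrary to (D3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Sum an ample class over its $G$-orbit and divide by the largest possible integer. As $N$ is torsion-free, this gives a primitive invariant ample class $L$. Let $f$ be the element of the maximal ideal of $A$ provided by (D2). By Lemma \ref{period}, $f\notin pA$, so $A/(p,f)$ has dimension $d-1$. Lift a system of parameters of this ring to $x_1,\ldots,x_{d-1}\in A$. The ring $A/(f,x_1,\ldots,x_{d-1})$ has dimension at least 1 and is Artinian modulo $p$. It is therefore finite over $W$, and the normalization $\calO$ of one of its one-dimensional components is a discrete valuation ring which is a finite extension of $W$.

Pulling back along $A\to\calO$, we obtain a formal deformation of $X$ to which both $G$ and $L$ extend. Since $L$ is ample, Grothendieck's existence theorem algebraizes the deformation and its automorphisms.
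\end{proof}

\begin{corollary}\label{complex}
If $(X,G)$ lifts, then $G$ acts faithfully and symplectically on a complex projective K3 surface $X_\bbC$. There are a $G$-equivariant isometric embedding $\Pic(X_\bbC)\hookrightarrow N$ and a compatible $G$-isomorphism $H^2(X_\bbC,\bbZ)\otimes\bbQ_l\cong V$.
\end{corollary}

\begin{proof}
Let $\calX/\calO$ be a lift. Since $H^1(X,\calO_X)=H^1(X,\Omega^2_X)=0$, the generic fibre is a K3 surface and $H^0(\calX,\Omega^2_{\calX/\calO})$ is free of rank one, with reduction $H^0(X,\Omega^2_X)$. The group acts on this module by a character of order prime to $p$ with trivial reduction, hence trivially. The action on the generic fibre is faithful, because that fibre is dense in $\calX$.

Descend the geometric generic fibre and the action to a countable algebraically closed field, and embed this field in $\bbC$. This changes neither the Picard group nor the $l$-adic cohomology. The two maps are then given by specialization of divisors and by smooth proper base change.
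\end{proof}

\section{Tame symplectic automorphisms}

Let $g\in G$ have order $n>1$. The action of $g$ at a fixed point $x$ can be linearized, because $p\nmid n$, and it has determinant 1. Its eigenvalues on the cotangent space are therefore $\lambda_x$ and $\lambda_x^{-1}$, where $\lambda_x$ is a primitive $n$-th root of unity. In particular the fixed scheme $X^g$ is finite and reduced. Put $\nu(g)=\#X^g$.

Choose any isomorphism $\iota:\mu_n(k)\to\mu_n(\bbC)$. The \emph{Brauer trace} $\Tr_\iota$ of $g$ on a finite-dimensional $k$-representation is the sum of the images of its eigenvalues under $\iota$. Write $\zeta_x=\iota(\lambda_x)$. The Lefschetz--Riemann--Roch formula for a tame automorphism with isolated fixed points \cite{Do}, \cite{BFQ} is the following equality of complex numbers:
\begin{equation}\label{LRR}
\sum_i(-1)^i\Tr_\iota\bigl(g\mid H^i(X,\Omega^j_X)\bigr)
=\sum_{x\in X^g}\frac{\Tr_\iota(g\mid\Omega^j_X\otimes k(x))}{(1-\zeta_x)(1-\zeta_x^{-1})}.
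\end{equation}

\begin{lemma}\label{lef}
We have $\dim V^G=d(G)+2$. If $G$ is cyclic, then $d(G)>0$.
\end{lemma}

\begin{proof}
Let $g$ be as above. By Serre duality it acts trivially on $H^2(X,\calO_X)$, so \eqref{LRR} with $j=0$ reads
\begin{equation}\label{two}
2=\sum_{x\in X^g}\frac1{|1-\zeta_x|^2}.
\end{equation}
Since $\zeta_x+\zeta_x^{-1}=2-|1-\zeta_x|^2$, the case $j=1$ together with (D1) and \eqref{two} gives
$$\Tr_\iota\bigl(g\mid H^1(X,\Omega^1_X)\bigr)=\nu(g)-4.$$
The $l$-adic Lefschetz formula gives $\Tr(g\mid V)=\nu(g)-2$. The two traces differ by 2, and this is also true for $g=1$. Averaging over the tame group $G$ proves the first assertion.

By \eqref{two}, $g$ has a fixed point $x$. It is not the only one, since $|1-\zeta_x|^2$ is an algebraic integer and $1/2$ is not. Hence $\nu(g)\ge2$. Next, choose $\iota$ so that $\zeta_x=e^{2\pi i/n}$. All terms of \eqref{two} are positive, so
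$$2\ge |1-e^{2\pi i/n}|^{-2}>\frac{n^2}{4\pi^2},$$
and $n\le8$. If $g$ generates $G$, we obtain
$$n\,d(G)=20+\sum_{i=1}^{n-1}\bigl(\nu(g^i)-4\bigr)\ge 20-2\cdot7>0.$$
For the trivial group, $d(G)=20$.
\end{proof}

Write $N_{(p)}=N\otimes\Zp$, and let $N_{(p)}^*\subset N\otimes\bbQ$ be the dual $\Zp$-lattice. We regard $N\otimes\bbQ_l$ as a subspace of $V$.

\begin{proposition}\label{cyclic}
For every $g\in G$,
$$(g-1)V\subset N\otimes\bbQ_l\qquad\text{and}\qquad (g-1)N_{(p)}^*\subset N_{(p)}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{lef} and Theorem \ref{lift}, the pair $(X,\langle g\rangle)$ lifts. Let $X_\bbC$ be the surface given by Corollary \ref{complex}. Put $\Lambda=H^2(X_\bbC,\bbZ)$ and $S=(\Lambda^g)^\perp$. The holomorphic 2-form lies in $\Lambda^g\otimes\bbC$, so $S$ is orthogonal to it and consists of divisor classes, as observed by Nikulin \cite{Ni}. Thus $S$ embeds in $N$, and $S\otimes\bbQ_l=(g-1)V$. This proves the first inclusion.

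Averaging over $\langle g\rangle$ splits the unimodular lattice $\Lambda\otimes\Zp$ into the orthogonal sum of $\Lambda^g\otimes\Zp$ and $S\otimes\Zp$. Hence $S\otimes\Zp$ is unimodular. For $x\in N_{(p)}^*$, the vector $(g-1)x$ lies in $S\otimes\bbQ$. It also lies in $N_{(p)}^*$, so its products with elements of $S$ are in $\Zp$. It therefore belongs to $S\otimes\Zp\subset N_{(p)}$.
\end{proof}

For supersingular $X$ the second inclusion is known for all symplectic automorphisms, by a different argument using Witt vector cohomology; see \cite{Ny} and \cite[\S 3]{OS}.

\section{The main theorem}

We recall two results of Artin \cite[(0.1), (1.7) and \S 4]{Ar}; see also \cite{RS2}. A K3 surface $Z$ over $k$ cannot have Picard number 21. If its Picard number is 22, then the discriminant group of $\Pic(Z)$ is $(\bbZ/p)^{2\sigma}$ for an integer $\sigma\ge1$, the \emph{Artin invariant}.

\begin{lemma}\label{twenty}
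Let $Z$ be a K3 surface over $k$. Suppose that $\Pic(Z)$ contains a negative definite sublattice $M$ of rank $20$ with discriminant prime to $p$. Then $Z$ is supersingular with Artin invariant $1$.
\end{lemma}

\begin{proof}
An ample class is independent of $M$, so the Picard number is at least 21, and hence equals 22. The unimodular lattice $M\otimes\Zp$ is an orthogonal summand of $\Pic(Z)\otimes\Zp$, with a complement of rank 2. The discriminant group $(\bbZ/p)^{2\sigma}$ is then generated by two elements.
\end{proof}

Let $Y\to X/G$ be the minimal resolution. The stabilizer $G_x$ of a point acts on the completed local ring $k[[u,v]]$ as a tame subgroup of $\mathrm{SL}_2(k)$. So, as over $\bbC$, the singularities of $X/G$ are rational double points, the 2-form descends to a nowhere vanishing form on $Y$, and $H^1(Y,\calO_Y)=H^1(X,\calO_X)^G=0$. Thus $Y$ is a K3 surface, and it is the minimal model of $X/G$.

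\begin{proposition}\label{exceptional}
If $d(G)=0$, then both $X$ and $Y$ are supersingular with Artin invariant $1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lef}, $\dim V^G=2$. We apply Lemma \ref{twenty} to each surface.

\medskip\noindent
\emph{The surface $X$.} Let $M=(N^G)^\perp\subset N$. It is negative definite by the Hodge index theorem, since $N^G$ contains an ample class. The orthogonal projector onto the complement of the invariants is
$$e=\frac1{\#G}\sum_{g\in G}(1-g).$$
By Proposition \ref{cyclic}, $eV\subset N\otimes\bbQ_l$. Hence $M\otimes\bbQ_l=eV$, and $\rank M=20$. Since $e$ has coefficients in $\Zp$, the lattice $M\otimes\Zp=eN_{(p)}$ is an orthogonal summand of $N_{(p)}$, and its dual is $eN_{(p)}^*$. By Proposition \ref{cyclic} again, $eN_{(p)}^*\subset N_{(p)}$, so $eN_{(p)}^*=eN_{(p)}$. Therefore the discriminant of $M$ is prime to $p$.

\medskip\noindent
\emph{The surface $Y$.} Let $R\subset\Pic(Y)$ be the negative definite lattice spanned by the exceptional curves. These curves form trees of smooth rational curves, so
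$$H^2_{\et}(Y,\bbQ_l)\cong H^2_{\et}(X/G,\bbQ_l)\oplus (R\otimes\bbQ_l)\cong V^G\oplus (R\otimes\bbQ_l).$$
Hence $\rank R=20$. The discriminant group of $R$ is the direct sum of the divisor class groups of the completed local rings $k[[u,v]]^{G_x}$ of the singular points \cite[\S\S 14, 17]{Li}. Each of these groups is killed by $\#G_x$. Indeed, the pull-back of a Weil divisor $E$ to the factorial ring $k[[u,v]]$ is the divisor of a function, and the norm of that function has divisor $\#G_x\cdot E$. So the discriminant of $R$ is prime to $p$.
\end{proof}

\begin{theorem}[Dolgachev--Keum]\label{main}
Let $X$ be a K3 surface over an algebraically closed field of characteristic $p>0$, and let $G\subset\Aut(X)$ be a finite symplectic group of order prime to $p$. Suppose that at least one of $X$ and the minimal model $Y$ of $X/G$ is not supersingular with Artin invariant $1$. Then $G$ is isomorphic to a subgroup of $M_{23}$ with at least $5$ orbits on the $24$ points, and to a subgroup of one of the eleven groups \eqref{list}.
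\end{theorem}

\begin{proof}
By Proposition \ref{exceptional}, $d(G)>0$. By Theorem \ref{lift}, the pair $(X,G)$ lifts. By Corollary \ref{complex}, $G$ acts faithfully and symplectically on a complex K3 surface, and Mukai's theorem applies.
\end{proof}

The same results decide when a tame symplectic action lifts, on the supersingular surface with Artin invariant 1 as well as on all others.

\begin{corollary}
For a finite tame symplectic group $G$ of automorphisms of any K3 surface $X$ over $k$, the following are equivalent:
\begin{itemize}
\item[(i)] $(X,G)$ lifts;
\item[(ii)] $\dim H^*_{\et}(X,\bbQ_l)^G\ge5$;
\item[(iii)] $H^1(X,\Omega^1_X)^G\ne0$.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma \ref{lef}, the dimension in (ii) is $d(G)+4$, so (ii) is equivalent to (iii). Theorem \ref{lift} shows that (iii) implies (i). If (i) holds, then on $X_\bbC$ the 2-form, its conjugate and an invariant ample class are independent invariants in degree 2. Together with the classes of degrees 0 and 4 they give (ii).
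\end{proof}

\begin{thebibliography}{BFQ}

\bibitem[Ar]{Ar} M. Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 543--567.

\bibitem[BFQ]{BFQ} P. Baum, W. Fulton and G. Quart, \emph{Lefschetz--Riemann--Roch for singular varieties}, Acta Math. \textbf{143} (1979), 193--211.

\bibitem[De]{De} P. Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle} (written up by L. Illusie), in: Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981, 58--79.

\bibitem[DK]{DK} I. Dolgachev and J. Keum, \emph{Finite groups of symplectic automorphisms of K3 surfaces in positive characteristic}, Ann. of Math. (2) \textbf{169} (2009), 269--313; arXiv:math/0403478.

\bibitem[Do]{Do} P. Donovan, \emph{The Lefschetz--Riemann--Roch formula}, Bull. Soc. Math. France \textbf{97} (1969), 257--273.

\bibitem[HM]{HM} G. H\"ohn and G. Mason, \emph{The 290 fixed-point sublattices of the Leech lattice}, J. Algebra \textbf{448} (2016), 618--637.

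\bibitem[Ja]{Ja} J. Jang, \emph{A lifting of an automorphism of a K3 surface over odd characteristic}, Int. Math. Res. Not. (2017); arXiv:1407.5708.

\bibitem[LM]{LM} M. Lieblich and D. Maulik, \emph{A note on the cone conjecture for K3 surfaces in positive characteristic}, Math. Res. Lett. \textbf{25} (2018), 1879--1891.

\bibitem[Li]{Li} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[Mu]{Mu} S. Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. \textbf{94} (1988), 183--221.

\bibitem[Ni]{Ni} V. Nikulin, \emph{Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov. Mat. Obshch. \textbf{38} (1979), 75--137.

\bibitem[Ny]{Ny} N. Nygaard, \emph{Higher de Rham--Witt complexes of supersingular K3 surfaces}, Compositio Math. \textbf{42} (1980), 245--271.

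\bibitem[Og]{Og} A. Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque \textbf{64} (1979), 3--86.

\bibitem[OS]{OS} H. Ohashi and M. Sch\"utt, \emph{Finite symplectic automorphism groups of supersingular K3 surfaces}, arXiv:2405.06341.

\bibitem[RS1]{RS1} A. Rudakov and I. Shafarevich, \emph{Inseparable morphisms of algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976), 1269--1307.

\bibitem[RS2]{RS2} A. Rudakov and I. Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, J. Soviet Math. \textbf{22} (1983), 1476--1533.

\bibitem[Se]{Se} J.-P. Serre, \emph{Le groupe de Cremona et ses sous-groupes finis}, S\'eminaire Bourbaki, Exp. 1000, Ast\'erisque \textbf{332} (2010), 75--100.

\bibitem[WZ]{WZ} B. Wang and Z. Zheng, \emph{Finite groups of symplectic automorphisms of supersingular K3 surfaces in odd characteristics}, arXiv:2406.14499.

\end{thebibliography}

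\end{document}
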